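\documentclass{amsart}

\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\bar d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Simple graphs of bounded degree]{Rational homology of the complex of
simple graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simplicial complex $\BD_n^d$ of loopless graphs on $n$ vertices
with all degrees at most $d$. When loops are allowed, the rational homology is
known from work of J\'ozefiak and Weyman and of Reiner and Roberts. We use
the spectral sequence of a filtered complex to remove the loops, and we
determine for all $n$ and $d$ exactly which rational homology groups of
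$\BD_n^d$ are nonzero. In particular, for $1\le d\le n-2$ the lowest one is in
dimension $(nd-D)/2-1$, where $D$ is the largest integer of the same parity as
$nd$ with $D^2\le nd$ if $d$ is odd, or with $D^2\le nd+2$ if $d$ is even. We
also give a formula for every Betti number when $d$ is odd and $n$ is even.
\end{abstract}

\maketitle

\section{Introduction}

The simple graphs on $\{1,\dots,n\}$ in which each vertex has degree at most
$d$ are closed under deletion of edges, so their edge sets form a simplicial
complex $\BD_n^d$, also called the $d$-matching complex of the complete graph.
For $d\ge n-1$ it is a simplex, and we assume $1\le d\le n-2$ unless we say
otherwise. We study the question of where its rational homology lies. See
[Wa] and [Jo, Chapter 12] for background on bounded degree complexes.

For $d=1$ we have the matching complex, whose rational homology was found by
Bouc [Bo]. Reiner and Roberts [RR] obtained the rational homology for
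arbitrary degree bounds when loops are allowed, using the resolution of
[JPW, JW]. That answer comes from an action of the general linear group, and
forbidding loops destroys the action. As far as we know, the best previous
results without loops are the following.
\begin{enumerate}
\item Jonsson [Jo, Theorem 12.8] proved for $d\ge2$ that $\BD_n^d$ has no
homology below dimension $\frac{d^2+3d-1}{2(d+4)}\,n+O(1)$. The same chapter
has refinements for small $d$ and computer calculations of small cases.
\item Singh [Si] proved that $\BD_n^{n-2}$ is homotopy equivalent to a wedge
of $n-1$ spheres of dimension $\binom{n-1}{2}-1$.
\end{enumerate}
It is convenient to measure dimension downward from that of a regular graph.

\begin{defn}
The {\bf deficit} of a face of $\BD_n^d$ with $e$ edges is $D=nd-2e$. Let
$\HH_D(n,d)=\widetilde H_{e-1}(\BD_n^d;\C)$, and let $b_D(n,d)$ be its
dimension. Both are zero if $D\not\equiv nd \pmod 2$. The {\bf complementary
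degree} is $\dd=n-2-d$.
\end{defn}

We will show in Theorem \ref{main} that $b_D(n,d)>0$ if and only if
$0\le D\le n$, $D\equiv nd\pmod 2$, and one of the following holds:
\begin{enumerate}
\item[(i)] $D^2\le nd$ and $(n-D)^2\le n\dd$;
\item[(ii)] $D=d$;
\item[(iii)] $d$ is even and $D^2=nd+2$;
\item[(iv)] $\dd$ is even and $(n-D)^2=n\dd+2$.
\end{enumerate}
Thus the rational homology begins in dimension $(nd-\sqrt{nd}\,)/2+O(1)$.
Jonsson's bound, which also applies to integral homology, leaves room for
deficits up to about $\frac{d+1}{d+4}\,n$. The classes in (iii) lie below all
the rational homology of the complex with loops; for $d=2$ they occur when
$n=7,17,31,\dots$. We do not determine the torsion or the homotopical
connectivity of $\BD_n^d$.

Our approach is to regard the homology of the complex with loops as a module
over the exterior algebra generated by the operators which delete an edge.
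Section 2 sets up a filtration whose quotients come from these modules and
computes the homology of a single loop deletion. In Section 3 we obtain the
classes in (i) by showing that the product of all the loop deletions is nonzero
in the required weight. Section 4 proves the vanishing results by removing one
vertex at a time. This also produces the classes in (iii), and all the Betti
numbers when $d$ is odd and $n$ is even. Section 5 treats the two remaining
deficits and assembles the results.

\section{Filtration results}

Let $V$ have basis $x_1,\dots,x_n$ and dual basis $\xi_1,\dots,\xi_n$, and let
$R=\C[x_1,\dots,x_n]$. Denote by $L=R\otimes\bigwedge(S^2V)$ the Koszul complex
with exterior generators $e_{ij}$, $i\le j$, and $\partial e_{ij}=x_ix_j$. Let
$K\subseteq L$ be the subcomplex not involving the loops $e_{ii}$. We refer to
the multidegree as the {\bf weight}. If $e_G$ is the exterior product of the
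edges of $G$, then
$$G\mapsto \prod_i x_i^{d-\deg_G(i)}\,e_G$$
identifies the augmented chain complex of $\BD_n^d$ with the part of $K$ of
weight $(d^n)=(d,\dots,d)$. The differential raises the deficit by two.

Let $P=\C[y_1,\dots,y_n]$, where $y_i$ has the weight of $x_i^2$. Letting $y_i$
act as $x_i^2$ makes $K$ a bounded complex of free $P$-modules.

\begin{defn}
Put $P_+=\C[y]$, $P_0=\C[y,y^{-1}]$ and $P_-=P_0/P_+$. For a word
$w\in\{+,0,-\}^n$, let $P_w=P_{w_1}\otimes\cdots\otimes P_{w_n}$. If $C$ is a
multigraded complex of free $P$-modules, let $C_w$ be the part of
$C\otimes_PP_w$ of weight $(d^n)$. If $w$ has $k$ minus signs, an element of
$C_w$ of homological degree $e$ has {\bf deficit} $nd-2e+2k$. We write
$\HH_D(C_w)$ for the homology in deficit $D$.
\end{defn}

In particular $\HH_D(K_{+^n})=\HH_D(n,d)$. If three words $u,v,w$ agree except
in one position, where they have $-,+,0$ respectively, there is a long exact
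sequence
\begin{equation}\label{les}
\cdots\to\HH_D(C_u)\to\HH_D(C_v)\to\HH_D(C_w)\to\HH_{D+2}(C_u)\to\cdots.
\end{equation}

We begin with a duality between $d$ and $\dd$. See [RR, Do] for related
dualities among other bounded degree complexes.

\begin{thm}\label{duality}
Let $0\le d\le n-2$, and let $\rho$ be the number of $d$-regular graphs on
$n-1$ labeled vertices.
\begin{enumerate}
\item If $w$ has at least two zeros, then $K_w$ is acyclic. If $w$ has one
zero, then $K_w$ has homology only in deficit $d$.
\item If $D\ne d,d+2$, then $b_D(n,d)=b_{n-D}(n,\dd)$.
\item There is an exact sequence
$$0\to\HH_{\dd+2}(n,\dd)^*\to\HH_d(n,d)\xrightarrow{\pi_d}\C^{n\rho}\to
\HH_{\dd}(n,\dd)^*\to\HH_{d+2}(n,d)\to0.$$
Here $\pi_d$ records, for each $i$, the coefficients in a cycle of the graphs
in which $i$ is isolated and all other vertices have degree $d$.
\end{enumerate}
\end{thm}

\begin{proof}
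Once $y_i$ is inverted, the elements $x_ix_j$ with $j\ne i$ form a regular
sequence generating the ideal $(x_j:j\ne i)$. Setting $x_j=e_{ij}=0$ for
$j\ne i$ therefore gives a quasi-isomorphism from $K[y_i^{-1}]$ to
$$\C[x_i,x_i^{-1}]\otimes\textstyle\bigwedge(e_{jk}:j<k,\ j,k\ne i)$$
with zero differential. In weight $(d^n)$ this has dimension $\rho$ and deficit
$d$. It becomes zero when a second variable is inverted. This proves (1) for
words without minus signs, and \eqref{les} gives the general case.

Now tensor $K$ with the exact \v Cech complex
$$0\to P\to\bigoplus_iP[y_i^{-1}]\to\cdots\to P[y_1^{-1},\dots,y_n^{-1}]
\to P_{-^n}\to0.$$
The terms with two or more inverted variables become acyclic, leaving a long
exact sequence, in weight $(d^n)$,
$$\HH_D(K_{-^n})\to\HH_D(n,d)\to\bigoplus_i\HH_D(K[y_i^{-1}])\to
\HH_{D+2}(K_{-^n}).$$
The complex $K_{-^n}$ has a basis of elements $\prod x_i^{-1-a_i}e_G$ with
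$a_i\ge0$ and $\deg_G(i)=d+1+a_i$. Such an element has deficit $n-\sum a_i$,
and the complement of $G$ has degrees $\dd-a_i$. Hence complementation
identifies $K_{-^n}$ with the augmented cochain complex of $\BD_n^{\dd}$, and
$\HH_D(K_{-^n})\cong\HH_{n-D}(n,\dd)^*$. Parts (2) and (3) follow.
\end{proof}

Next we bring in the loops. The algebra $\bigwedge(S^2V^*)$ acts on $L$ by
contraction, with $\xi_i\xi_j$ deleting $e_{ij}$ up to a nonzero scalar. Write
$\iota_i=\xi_i^2$ for deletion of the loop at $i$. These operators anticommute
with $\partial$ and preserve $L^c=S^cV\otimes\bigwedge(S^2V)$. Let
$Z^c\subseteq L^c$ be the cycles, and put $M(c)=Z^c/\partial L^{c-2}$. We use
the theorem of J\'ozefiak and Weyman [JW] (see also [JPW, RR]) that
\begin{equation}\label{jw}
M(c)\cong\bigoplus_\mu S_\mu V
\end{equation}
as a $GL(V)$-module. Here $S_\mu$ is the Schur functor, and $\mu$ runs over the
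self-conjugate partitions whose Durfee square has side $c$.

Let $F=L\otimes P$ with differential $\partial-\sum\iota_iy_i$. This is the
Koszul complex of $R\otimes P$ on the $x_ix_j$ with $i<j$ and the $x_i^2-y_i$.
The latter form a regular sequence with quotient $R$, so there is a
quasi-isomorphism $F\to K$. Both are bounded complexes of free $P$-modules, so
$\HH_D(F_w)\cong\HH_D(K_w)$ for all $w$.

Only the $L^c$ with $c\equiv nd\pmod2$ contribute to $F_w$, and we discard the
others from $F$. The subcomplexes
$$F^{\le c}=(\cdots\oplus L^{c-4}\oplus L^{c-2}\oplus Z^c)\otimes P$$
form an exhaustive filtration. There is a surjection
\begin{equation}\label{filt}
F^{\le c}/F^{\le c-2}\longrightarrow
\Big(M(c)\otimes P,\ -\sum\iota_iy_i\Big)
\end{equation}
whose kernel is the mapping cone of an isomorphism. Thus \eqref{filt} is a
quasi-isomorphism, and it remains one after tensoring with any $P_w$. Note that
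$M(c)=0$ for $c>n$.

To analyze these quotients by induction, we need a larger family of modules.
We write $\alpha'$ for the conjugate of a partition $\alpha$.

\begin{defn}
Let $0\le r\le c$ and $m\ge0$, and let $V_m$ be the span of $x_1,\dots,x_m$. For
a partition $\alpha$ with at most $r$ rows, put
$$[\alpha]=(c+\alpha_1,\dots,c+\alpha_r,\alpha'_1,\alpha'_2,\dots).$$
A $GL_m$-equivariant $\bigwedge(S^2V_m^*)$-module $M$ has {\bf type $(r,c)$ on
$m$ variables} if $M\cong\bigoplus_\alpha S_{[\alpha]}V_m$ and the highest weight
vectors $v_\alpha$ of the nonzero summands have the following property: if
$\beta$ is obtained from $\alpha$ by removing the box $(i,j)$, then
$\xi_i\xi_{r+j}v_\alpha$ is a nonzero multiple of $v_\beta$.
\end{defn}

Such a module is zero if $m<r$, and it is $\C$ if $r=0$. By Pieri's rule,
$S^2V_m^*$ carries $S_{[\alpha]}$ into the sum of the $S_{[\beta]}$ with $\beta$
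obtained from $\alpha$ by removing one box.

\begin{lem}\label{type}
The module $M(c)$ has type $(c,c)$ on $n$ variables.
\end{lem}

\begin{proof}
The decomposition is \eqref{jw}. Setting $x_i^2=e_{ii}=0$ for all $i$ is a
quasi-isomorphism from $L$ which commutes with $\xi_i\xi_j$ for $i\ne j$. In
weight $\mu=[\alpha]$ the target has a basis of the simple graphs in which each
vertex $i$ has degree $\mu_i$ or $\mu_i-1$. In such a graph a vertex $i\le c$ has
at least $\alpha_i$ neighbors greater than $c$, while the vertex $c+j$ has at
most $\alpha_j'$ neighbors in all. Counting edges forces equality throughout.
There is only one zero-one matrix with row sums $\alpha$ and column sums
$\alpha'$. Hence the graph is unique: it is the complete graph on
$\{1,\dots,c\}$ together with an edge $\{i,c+j\}$ for each box $(i,j)$ of
$\alpha$. This graph represents $v_\alpha$, and deleting $\{i,c+j\}$ gives the
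graph representing $v_\beta$.
\end{proof}

Modules of this shape are the linear strands studied by Sam [Sa], who showed
that they are simple modules for the periplectic Lie superalgebra. Taking the
homology of $\iota_m$ is then a Duflo--Serganova functor, and Entova-Aizenbud
and Serganova [ES] have found the composition factors of its value on any
simple module. We give a direct proof of the case we need.

\begin{thm}\label{ds}
Let $M$ have type $(r,c)$ on $m\ge1$ variables. There is an exact sequence
$$0\to M^A\to\ker\iota_m/\operatorname{im}\iota_m\to M^B\to0$$
of modules on $m-1$ variables, where $M^A$ has type $(r-1,c)$ and weight $c$ in
$x_m$, while $M^B$ has type $(r,c+1)$ and weight $r$ in $x_m$. If $r=0$, then
$M^A=0$.
\end{thm}

\begin{proof}
The case $r=0$ is clear, so let $r\ge1$. On restriction to $GL_{m-1}$, the
module $S_\mu$ contains $S_\nu$ once if $\mu/\nu$ is a horizontal strip, and not
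at all otherwise. We write $\nu\prec\mu$ for this condition.

Suppose that $\kappa$ is obtained from $\mu$ by removing a box in row $i$, and
that $\nu\prec\mu$ and $\nu\prec\kappa$. We claim that the nonzero equivariant
map $V_m^*\otimes S_\mu\to S_\kappa$ is nonzero on $\xi_m\otimes S_\nu$. Such a
map is given by the operators $E_{m+1,j}$ on the $\mathfrak{gl}_{m+1}$-module of
highest weight $(\mu,0)$. By the Gelfand--Tsetlin formulas [Mo, Theorem 2.3],
the coefficient of $E_{m+1,m}$ in question is
$$\prod_{j=1}^{m-1}(\mu_i-i-\nu_j+j)\Big/\prod_{j\ne i}(\mu_i-i-\mu_j+j).$$
The factors of the numerator are negative for $j<i$ and positive for $j\ge i$,
proving the claim.

Now let $\beta$ be $\alpha$ with one box removed, and suppose
$\nu\prec[\alpha]$ and $\nu\prec[\beta]$. Applying the claim twice gives an
equivariant map $S^2V_m^*\otimes S_{[\alpha]}\to S_{[\beta]}$ which is nonzero on
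$\xi_m^2\otimes S_\nu$. By Pieri's rule it is proportional to the map coming
from $M$, which is nonzero by definition. Thus $\iota_m$ has a nonzero component
from the copy of $S_\nu$ in $S_{[\alpha]}$ to the copy in $S_{[\beta]}$.

Fix $\nu$ with at most $m-1$ rows. It can occur in $M$ only if
$\nu_{r+1}\le r$, and we assume this. Put $q_i=\nu_i'-r$, and put $p_0=\infty$,
$p_i=\nu_i-c$ for $1\le i<r$, and $p_r=\max(\nu_r-c,0)$. Comparing the first $r$
columns and the first $r$ rows shows that $\nu\prec[\alpha]$ exactly when
$$\alpha_i\in\{q_i,q_i+1\}\quad\text{and}\quad p_i\le\alpha_i\le p_{i-1}
\qquad(1\le i\le r).$$
Every integer solution is a partition, so the solutions, if any, are the
vertices of a cube. If this cube has positive dimension, then by the previous
paragraph the $\nu$-isotypic part of $(M,\iota_m)$ is the mapping cone of an
isomorphism, and so it is acyclic.

Since $q_1\ge\cdots\ge q_r$, induction on $i$ shows that the cube is a single
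point exactly when $\alpha_i=p_i=q_i+1$ for all $i$. There are two
possibilities. If $\alpha_r=0$, then $\nu$ is $[\alpha]$ with row $r$, of length
$c$, deleted. If $\alpha_r>0$, then $\nu$ is $[\alpha]$ with row $r+1$, of
length $r$, deleted. The action preserves the condition $\alpha_r=0$, so the
components of the first kind form a submodule $M^A$. Let $M^B$ be the quotient.
These have the required decompositions, where for $M^B$ we index by $\alpha$
with its first column removed.

Finally, renumber the variables so that $x_m$ is in position $r$ in the first
case, or in position $r+1$ in the second, keeping the order of the others. Then
$v_\alpha$ is itself a highest weight vector of the surviving copy of $S_\nu$.
The condition on highest weight vectors therefore passes from $M$ to $M^A$ and
$M^B$.
\end{proof}

\section{Conditions under which $b_D(n,d)>0$}

If $z$ is a cycle of $L$, then $\iota_1\cdots\iota_nz$ is a cycle of $K$. Our aim
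is to make it nonzero in homology and of weight $(d^n)$. We first find a nonzero
class of the correct total weight, and then we even out the weight two vertices
at a time.

For the second step we use the periplectic Lie superalgebra
$$\pp(n)=S^2V^*\oplus\mathfrak{gl}(V)\oplus\textstyle\bigwedge^2V.$$
The outer summands are odd and abelian, and the bracket of a skew matrix in
$\bigwedge^2V$ with a symmetric matrix in $S^2V^*$ is their product. The action
on $M(c)$ extends to $\pp(n)$, as in [Sa]. Here is a short argument. The dual of
$L^c$ is the $\pp(n)$-module induced from $(S^cV)^*$, on which $\bigwedge^2V$
acts by zero. The dual of $\partial$ is equivariant and, up to sign, linear over
$\bigwedge(S^2V^*)$. It sends $(S^{c+2}V)^*$ to vectors killed by
$\bigwedge^2V$, because there is no nonzero equivariant map
$\bigwedge^2V\otimes S^cV\to S^{c+2}V$. Hence it is a map of $\pp(n)$-modules up
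to sign, and $M(c)$ is a $\pp(n)$-module.

\begin{lem}\label{balance}
Let $X$ be a finite-dimensional $\pp(2)$-module on which $\mathfrak{gl}_2$ acts
by a polynomial representation. If $\iota_1\iota_2X$ is nonzero in total weight
$s$, then it is nonzero in weight $(\lceil s/2\rceil,\lfloor s/2\rfloor)$.
\end{lem}

\begin{proof}
Let $X_s$ be the part of total weight $s$. Call a vector {\it central} if it has
eigenvalue $0$ or $1$ for the usual element $H\in\mathfrak{sl}_2$. Suppose that
$\iota_1\iota_2$ is nonzero on $X_{s+4}$ but kills its central vectors.

Let $\epsilon$ span $\bigwedge^2V_2$. Then $u\mapsto[\epsilon,u]$ is an
isomorphism of $\mathfrak{sl}_2$-modules from $S^2V_2^*$ to $\mathfrak{sl}_2$.
Choose $u_1,u_2,u_3$ so that the $J_a=[\epsilon,u_a]$ are orthonormal for the
Killing form. The linear map $T$ defined by
$$T(J_1)=u_2u_3,\qquad T(J_2)=u_3u_1,\qquad T(J_3)=u_1u_2$$
is equivariant, and $T(H)$ is a nonzero multiple of $\iota_1\iota_2$.

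Decompose $X_{s+4}$ and $X_s$ into irreducible $\mathfrak{sl}_2$-modules, viewed
as spaces of forms in $z_1,z_2$. By the Clebsch--Gordan rule, each component of
$T(H)$ is a multiple of $\partial^2/\partial z_1\partial z_2$, of $H$, or of
multiplication by $z_1z_2$. The first and third of these do not kill the central
monomial, so they do not occur. Therefore $T(J)=J\phi$ on $X_{s+4}$ for an
equivariant map $\phi$. Since $T\ne0$, we get
$\sum J_aT(J_a)=(\sum J_a^2)\phi\ne0$.

Put $\Omega=u_1u_2u_3$. Then
$$\epsilon\Omega+\Omega\epsilon=J_1u_2u_3-u_1J_2u_3+u_1u_2J_3
=\sum_aJ_aT(J_a),$$
because the difference of the last two expressions is an invariant in
$\bigwedge^2(S^2V_2^*)$, and hence is zero. So $\Omega$ is nonzero on $X_{s+4}$
or on $X_{s+6}$. It commutes with $\mathfrak{sl}_2$, so it is nonzero on a central
vector $v$ of one of these. But $\Omega$ is a multiple of the product of
$\iota_1\iota_2$ and $\xi_1\xi_2$. Hence $v$ in the first case, or $\xi_1\xi_2v$
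in the second, is a central vector of $X_{s+4}$ not killed by $\iota_1\iota_2$.
This is a contradiction.
\end{proof}

The next lemma will be used here with $m=n$, and once in Section 5 with $m=n-2$.

\begin{lem}\label{product}
Let $1\le c\le m\le n$ and $m\le k\le c(m-c)$. Let $N$ consist of the vectors of
$M(c)$ which, for each $l>m$, have weight $c$ in $x_l$ and are killed by
$\iota_l$. Then $\iota_1\cdots\iota_mN$ contains a nonzero weight vector of total
weight $2nc-c^2-2k$ whose first $m$ weight coordinates differ by at most one.
\end{lem}

\begin{proof}
The space $N$ is stable under $GL_m$ and $\pp(m)$. Let $v=v_\alpha$, where
$\alpha$ is the $c\times(n-c)$ rectangle, so that $v$ has weight
$(n^c,c^{n-c})$. In every other summand of $M(c)$ the first $c$ coordinates of a
weight add up to less than $cn$. Thus $\xi_j\xi_lv=0$ for $j,l>c$, and in
particular $v\in N$. By Lemma \ref{type}, the product of all the $\xi_i\xi_j$
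with $i\le c<j$ is nonzero on $v$. The same is therefore true of any product of
linearly independent elements of their span.

For $1\le l\le k$ choose generic vectors
$a_l\in\langle\xi_1,\dots,\xi_c\rangle$ and
$b_l\in\langle\xi_{c+1},\dots,\xi_m\rangle$, and put $\eta_l=a_l+b_l$. Then
$\eta_1,\dots,\eta_m$ is a basis of $V_m^*$, and the $a_lb_l$ are independent
since $k\le c(m-c)$. Expand $\eta_1^2\cdots\eta_k^2v$ using
$\eta_l^2=a_l^2+2a_lb_l+b_l^2$. The terms involving some $b_l^2$ vanish. Among
the rest, only $\prod(2a_lb_l)\,v$ lowers the sum of the first $c$ weight
coordinates by exactly $k$, and this term is nonzero. So
$\eta_1^2\cdots\eta_k^2v\ne0$. Applying the element of $GL_m$ which sends
$\eta_l$ to $\xi_l$ for $l\le m$, we see that $\iota_1\cdots\iota_mN$ is nonzero
in total weight $2nc-c^2-2k$.

Among its weights with this total, choose one with least sum of squares. Suppose
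that coordinates $i,j\le m$ differ by two or more. Let $X$ be the part of
$\big(\prod_{l\le m,\ l\ne i,j}\iota_l\big)N$ having the chosen weight outside
positions $i,j$. It is a module for the copy of $\pp(2)$ on these two positions.
Lemma \ref{balance} then gives a weight with smaller sum of squares, a
contradiction.
\end{proof}

\begin{thm}\label{positive}
If $D\equiv nd\pmod2$, $D^2\le nd$ and $(n-D)^2\le n\dd$, then $b_D(n,d)>0$.
\end{thm}

\begin{proof}
The inequalities imply $0<D<n$. Define the integer $k$ by $nd=2nD-D^2-2k$. The
two inequalities say that $k\le D(n-D)$ and $k\ge n$. By Lemma \ref{product}
with $c=D$ and $m=n$, there is a cycle $z\in L^D$ for which
$\iota_1\cdots\iota_nz$ has weight $(d^n)$ and is not a boundary in $L$. It lies
in $K$ and cannot be a boundary there either.
\end{proof}

\section{Conditions under which $b_D(n,d)=0$}

In this section we bound the homology of the quotients \eqref{filt}. Let $M$
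have type $(r,c)$ on $m$ variables. For $w\in\{+,0,-\}^m$, let $M_w$ be the part
of $M\otimes P_w$ of weight $(d^m)$, with differential $\sum\iota_iy_i$. This
complex is finite-dimensional. Put
$$t=(rc-md)/2,$$
which is an integer whenever $M_w\ne0$.

\begin{defn}
The {\bf level} $\sigma$ of $v\otimes y_1^{u_1}\cdots y_m^{u_m}\in M_w$ is
$\sum u_i$ plus the number of minus signs in $w$. Its {\bf height} is
$h=\sigma+t$.
\end{defn}

The differential raises the level by one. Level $\sigma$ in $M(c)_w$
corresponds to deficit $c+2\sigma$ in $F_w$. The sequence \eqref{les} holds for
$M_w$, with levels $\sigma,\sigma+1$ in place of deficits $D,D+2$. The complex
$M_{-^m}$ lies in levels $\sigma\le0$. The complex $M_{+^m}$ lies in levels
$\sigma\ge0$, and it is zero if $t\ge1$, since all weights of $M$ have total at
least $rc$.

By symmetry, Theorem \ref{ds} applies to any variable. Let us call the passage
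from $M$ to $M^A$ an {\bf $A$-step}, allowed when $r\ge1$ and
$c\equiv d\pmod2$. The passage from $M$ to $M^B$ is a {\bf $B$-step}, allowed
when $r\equiv d\pmod2$. An $A$-step has {\bf cost} $0$ and a $B$-step has cost
$r$.

Suppose $w_i=0$, and let $w'$ be $w$ with this letter deleted. Take homology
with respect to $\iota_iy_i$ first. The resulting spectral sequence and Theorem
\ref{ds} show that the homology of $M_w$ is obtained from the sum of the
homologies of $M^A_{w'}$ and $M^B_{w'}$, over the allowed steps, by cancelling
classes in consecutive levels of $M_w$. In an $A$-step the exponent of $y_i$ is
$(d-c)/2$, and $t$ drops by $(c-d)/2$. In a $B$-step the exponent is $(d-r)/2$,
and $t$ rises by $(r+d)/2$. In either case, height $h$ before the step
corresponds to height $h$ plus the cost after the step.

\begin{lem}\label{reduce}
Suppose that $M_w$ has homology in height $h$.
\begin{enumerate}
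\item There is a sequence of allowed steps from $M$ to a module $M'$ on $m'$
variables, of total cost $W$, such that $M'_{-^{m'}}$ has homology in height
$h+W$. If $w$ contains a zero, the sequence may be taken nonempty.
\item If $w=-^m$ and $t\ge1$, then $M_u$ has homology in height $h-1$ for some
word $u$ containing a zero.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{les}, a plus sign may be changed to either a minus sign or a zero so
that there is still homology in height $h$. Each zero may then be removed by a
step. This gives (1). For (2), change the minus signs to plus signs one at a
time. Since $M_{+^m}=0$, the homology in height $h$ disappears at some stage,
and \eqref{les} gives the word $u$.
\end{proof}

When no step is allowed, we get an exact formula. Let $s_\mu$ be the Schur
polynomial in $x_1,\dots,x_n$.

\begin{thm}\label{formula}
Let $d$ be odd and $n$ be even. Then $b_D(n,d)$ is the coefficient of
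$x_1^d\cdots x_n^d$ in
$$\prod_{i=1}^n\frac1{1+x_i^2}\ \sum_\mu s_\mu,$$
where $\mu$ runs over the self-conjugate partitions with Durfee square of side
$D$. In particular $b_D(n,d)=0$ if $D^2>nd$.
\end{thm}

\begin{proof}
Only even $c$ occur in \eqref{filt}, so no step from $M(c)$ is allowed. Thus
$M(c)_w$ is acyclic whenever $w$ contains a zero. By \eqref{les}, the complexes
$M(c)_{+^n}$ and $M(c)_{-^n}$ have the same homology, which must then lie in
level $0$, that is, in deficit $c$. The remaining differentials in the spectral
sequence of the filtration lower $c$ and raise the deficit, so they vanish.
Hence $b_D(n,d)$ is the Euler characteristic of $M(D)_{+^n}$ with respect to
level. By \eqref{jw} this is the stated coefficient.
\end{proof}

For example, in terms of Kostka numbers,
$$b_4(6,3)=K_{(5,4,4,4,1),(3^6)}-6K_{(4^4),(3^5,1)}=40-24=16.$$
This equals $b_2(6,1)$, as Theorem \ref{duality} requires. For the other
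parities we need the following estimates.

\begin{lem}\label{height}
Let $M$ have type $(r,c)$, put $g=(c-d)/2$, and suppose that $M_w$ has homology
in height $h$.
\begin{enumerate}
\item If $w=-^m$, then $h\le\min(r,t)$.
\item If $w$ contains a zero, $t\ge1$ and $g>0$, then $h<t/g$.
\item If $w$ contains a zero, $r=c\ge d+4$, $t=1$ and $h=0$, then $d$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
We use primes for the parameters of the module $M'$ in Lemma \ref{reduce}, and
we prove (1) and (2) by induction on $m$.

In (1) we have $h\le t$ because the level is at most zero. This suffices if
$t\le0$. If $t\ge1$, then $r\ge1$. The two parts of Lemma \ref{reduce} and
induction give a nonempty sequence of steps with $h-1+W\le r'$. Either
$r'\le r-1$, or all the steps are $B$-steps and $W\ge r\ge1$. In both cases
$h\le r$.

For (2), take a nonempty sequence as in Lemma \ref{reduce}(1). By (1),
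\begin{equation}\label{cost}
h+W\le\min(r',t').
\end{equation}
Every $B$-step in the sequence costs at least $r'$. Hence
\begin{equation}\label{bstep}
h\le0\quad\text{if the sequence contains a $B$-step.}
\end{equation}
Otherwise $W=0$, $c'=c$ and $t'\le t-g$. If $t'\le0$, then again $h\le0$. If
$t'\ge1$, then Lemma \ref{reduce}(2) and induction give $h-1<t'/g\le t/g-1$.
This proves (2).

For (3), suppose $d$ is odd and take a sequence as before. If it has only
$A$-steps, then $h\le t'\le1-g<0$, which is false. So it has a $B$-step. Every
$B$-step has odd cost at least $r'$, while $W\le r'$ by \eqref{cost}. It follows
that there is just one $B$-step, that it is the last step, and that
$W=r'\ge1$. The first step was allowed from type $(c,c)$, so $c$ is odd.

Now $M'$ has type $(r',c+1)$, and $t'\ge r'\ge1$ by \eqref{cost}. By Lemma
\ref{reduce}(2), some $M'_u$ with a zero in $u$ has homology in height $r'-1$.
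Since $c+1$ is even, any nonempty sequence of steps from $M'$ begins with a
$B$-step. So \eqref{bstep} gives $r'=1$. The original sequence thus consists of
$c-1$ $A$-steps and one $B$-step, and
$$t'=1-(c-1)g+\frac{d+1}2\le1-2(d+3)+\frac{d+1}{2}<0.$$
This contradicts $t'\ge1$.
\end{proof}

\begin{thm}\label{vanish}
Let $D\equiv nd\pmod2$, $D\ge d+2$ and $D^2>nd$.
\begin{enumerate}
\item If $D\ge d+3$, then $b_D(n,d)=0$ unless $d$ is even and $D^2=nd+2$.
\item If $d$ is even and $D^2=nd+2$, then $b_D(n,d)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
If $D\not\equiv d\pmod2$, then $d$ is odd and $n$ is even, and Theorem
\ref{formula} applies. So assume $D\equiv d\pmod 2$. Put $F'=F^{\le D-2}$ and
$F''=F/F'$, and write $t_c=(c^2-nd)/2$. Since $t_c\ge1$ for $c\ge D$, the
complex $F''_{+^n}$ is acyclic, and so
$$\HH_D(n,d)\cong\HH_D(F'_{+^n}).$$
Also $F'_{-^n}$ has no homology in deficits greater than $D-2$.

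Let $w$ contain a zero, and consider $c=D+2j$ with $j\ge1$. Here $g\ge2$ and
$t_c>2jD+2j^2$. By Lemma \ref{height}(2), the homology of $M(c)_w$ lies in
levels $\sigma<-t_c/2$, so in deficits
$$c+2\sigma<D+2j-2jD-2j^2\le-D<D-4.$$
Consequently $F''_w$ and $M(D)_w$ have the same homology in deficits at least
$D-2$. For $M(D)$ we have $g\ge1$, so Lemma \ref{height}(2) puts its homology in
negative levels. Therefore $\HH_D(F''_w)=0$, while $\HH_{D-2}(F''_w)$ is the
homology of $M(D)_w$ in level $-1$.

To prove (1), suppose $b_D(n,d)>0$. Change the plus signs of $+^n$ to minus
signs one at a time. By \eqref{les}, $\HH_D(F'_w)\ne0$ for some $w$ containing a
zero. Theorem \ref{duality}(1) gives $\HH_D(F_w)=0$, so
$\HH_{D-2}(F''_w)\ne0$. Thus $M(D)_w$ has homology in height $t_D-1$. By parity
$D\ge d+4$, so Lemma \ref{height}(2) gives $t_D-1<t_D/2$. Hence $t_D=1$, and
then Lemma \ref{height}(3) shows that $d$ is even.

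For (2), we first show that $\HH_{D+2}(F'_w)=0$ for every $w$. If $w$ contains a
zero, this group lies between $\HH_D(F''_w)=0$ and $\HH_{D+2}(F_w)=0$ in an exact
sequence. If not, \eqref{les} now shows that it is a quotient of
$\HH_{D+2}(F'_{-^n})=0$. Changing plus signs to zeros one at a time, we deduce
from \eqref{les} that
$$\HH_D(F'_{+^n})\longrightarrow\HH_D(F'_{0^n})$$
is onto. Since $F_{0^n}$ is acyclic, the target is $\HH_{D-2}(F''_{0^n})$. As
$t_D=1$, this is the homology of $M(D)_{0^n}$ in height $0$.

Compute this homology by removing all $n$ zeros in turn. Before cancellation
there is one class, of height $-W$, for each sequence of $n$ allowed steps of
total cost $W$ which ends with $r=0$. Since $d$ is even, all costs are even, so
there is no cancellation at any stage. Finally, $D$ is even, and $D\le n$
because $D^2\le n(n-2)+2$. The sequence of $D$ $A$-steps followed by $n-D$
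$B$-steps is therefore allowed, and it has cost zero. So the homology in height
$0$ is nonzero.
\end{proof}

\section{The deficits $d$ and $d+2$ and the rational connectivity}

It remains to consider the two deficits excluded from Theorem
\ref{duality}(2). Since
\begin{equation}\label{nd}
nd=d(d+2)+d\dd\qquad\text{and}\qquad n\dd=\dd(\dd+2)+d\dd,
\end{equation}
these deficits have the parity of $nd$ exactly when $d\dd$ is even.

\begin{thm}\label{equal}
If $d\dd$ is even, then $b_d(n,d)>0$.
\end{thm}

\begin{proof}
By \eqref{nd}, Theorem \ref{positive} applies when $\dd(d-2)\ge4$. This leaves
the cases $d=1$, $\dd\le1$, $(n,d)=(7,3)$, and $d=2$ with $n\ge6$.

If $d=1$, then $n$ is odd. The complexes $K$ and $L$ agree in weight $(1^n)$,
and the self-conjugate hook of size $n$ contributes to this weight of $M(1)$.

If $\dd\le1$, then by Theorem \ref{duality}(3) it suffices to show
$b_{\dd}(n,\dd)<n\rho$. Taking complements, $\rho$ also counts the $\dd$-regular
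graphs on $n-1$ vertices. For $\dd=0$ the inequality reads $1<n$. For $\dd=1$,
the number $n\rho$ is the dimension of the space of chains of deficit one in the
matching complex, and not all of these are cycles.

If $(n,d)=(7,3)$, then Theorem \ref{duality}(3) gives $b_3(7,3)\ge b_4(7,2)$,
which is positive by Theorem \ref{vanish}(2).

Finally let $d=2$ and $n\ge6$. Lemma \ref{product} with $c=2$ and $m=k=n-2$
gives a nonzero vector of $M(2)$ of weight $(2^n)$ killed by every $\iota_i$.
This is a nonzero homology class of $M(2)_{+^n}$ in deficit $2$. It survives in
the spectral sequence of the filtration, because the quotients with $c\ge4$ lie
in deficits at least $4$, and $M(0)_{+^n}$ lies in deficit $2n>4$.
\end{proof}

\begin{thm}\label{plustwo}
If $\dd\le2$, then $b_{d+2}(n,d)=0$.
\end{thm}

\begin{proof}
By Theorem \ref{duality}(3) with $d$ and $\dd$ interchanged, we must show that
$\pi_{\dd}$ is injective. This is clear for $\dd\le1$, where $\pi_{\dd}$ records
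every coefficient of a cycle.

Let $\dd=2$, and let $z$ be a cycle of deficit $2$ in $\BD_n^2$ with
$\pi_2(z)=0$. Each graph in $z$ is the disjoint union of a path with at least
one edge and some circuits. The path cannot be a single edge, since the graph
obtained by deleting that edge lies in no other face and so would appear in
$\partial z$. Hence each graph in $z$ is $G-f$ for a unique $2$-regular graph
$G$ and edge $f$. Let $a(G,f)$ be its coefficient, where $G-f$ is oriented as it
is in the boundary of $G$. It suffices to show that $a(G,f)$ does not depend on
$f$, for then $z$ is a boundary.

If $f$ and $f'$ are adjacent, then the only graphs of $z$ that can contain
$G-f-f'$ are $G-f$ and $G-f'$. The coefficient of $G-f-f'$ in $\partial z$ is thus
$\pm(a(G,f)-a(G,f'))$. So $a(G,f)$ is constant along each circuit of $G$.

If $f$ and $f'$ lie on different circuits, then $G-f-f'$ has two paths. The
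three ways of pairing their four ends by edges $k,k'$ give three $2$-regular
graphs $G'$. Each contributes $\pm(a(G',k)-a(G',k'))$ to the coefficient of
$G-f-f'$ in $\partial z$. For the two pairings other than $\{f,f'\}$, the edges
$k,k'$ lie on one circuit of $G'$ and contribute zero. Hence
$a(G,f)=a(G,f')$.
\end{proof}

\begin{thm}\label{main}
Let $1\le d\le n-2$. Then $b_D(n,d)>0$ if and only if $0\le D\le n$,
$D\equiv nd\pmod2$, and one of the following holds:
\begin{enumerate}
\item[(i)] $D^2\le nd$ and $(n-D)^2\le n\dd$;
\item[(ii)] $D=d$;
\item[(iii)] $d$ is even and $D^2=nd+2$;
\item[(iv)] $\dd$ is even and $(n-D)^2=n\dd+2$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorems \ref{positive} and \ref{equal} show that (i) and (ii) are sufficient.
By \eqref{nd}, condition (iii) forces $D\ge d+2$, so it is sufficient by Theorem
\ref{vanish}(2). Likewise (iv) forces $\dd\ge2$ and $n-D\ge\dd+2$, that is,
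$D\le d$. If $D=d$ we are in case (ii), and otherwise Theorem \ref{duality}(2)
reduces (iv) to (iii).

Conversely, suppose $b_D(n,d)>0$ and $D\ne d$. If $D=d+1$, then $d\dd$ is odd,
and (i) follows from \eqref{nd}. Next let $D\ge d+2$. If $D^2\le nd$, then
$0<n-D\le\dd$, and (i) holds. If $D^2>nd$ and $D\ge d+3$, then (iii) holds by
Theorem \ref{vanish}(1), and (iii) implies $D\le n$.

If $D^2>nd$ and $D=d+2$, then $d\dd$ is even and $d(\dd-2)<4$, while $\dd\ge3$
by Theorem \ref{plustwo}. So $(n,d)$ is $(7,2)$ or $(7,1)$. The first pair
satisfies (iii). The second is impossible, because $K$ and $L$ agree in weight
$(1^7)$ and $M(3)$ has no weight of total less than $9$.

Finally, if $D<d$, then $b_{n-D}(n,\dd)>0$ by Theorem \ref{duality}(2), with
$n-D\ge\dd+3$. This rules out $\dd=0$. The cases already treated show that
$(n-D,\dd)$ satisfies (i) or (iii), so $(D,d)$ satisfies (i) or (iv).
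\end{proof}

\begin{cor}
Let $1\le d\le n-2$. Let $D$ be the largest integer with $D\equiv nd\pmod2$ such
that $D^2\le nd$ if $d$ is odd, or $D^2\le nd+2$ if $d$ is even. Then the lowest
nonzero reduced rational homology group of $\BD_n^d$ is in dimension
$(nd-D)/2-1$.
\end{cor}

\begin{proof}
By \eqref{nd} we have $D\ge d$. If $D=d$, then (ii) holds. If $D>d$ and
$D^2\le nd$, then (i) holds, as in the proof above. Otherwise (iii) holds. No
larger deficit of the same parity satisfies (i), (ii) or (iii), and (iv) occurs
only in deficits at most $d$.
\end{proof}

Theorem \ref{main} also locates the rational homology of the complex of graphs
on $n$ vertices which are not $k$-edge-connected, for
$\lfloor n/2\rfloor\le k\le n-2$. In this range a graph is $k$-edge-connected
exactly when its minimum degree is at least $k$, by a theorem of Chartrand [Ch].
The complex is therefore the Alexander dual of $\BD_n^{n-1-k}$, and its reduced
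Betti number in dimension $i$ is that of $\BD_n^{n-1-k}$ in dimension
$\binom n2-i-3$.

\end{document}
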